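# A Drude Formula for Quasiperiodic Chains at Fixed Fermi Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** The generalized Drude formula for quasicrystals assumes a diffusion law, and it describes the conductivity only after an average over the Fermi energy. We remove both restrictions for Sturmian chains of bounded type, including the Fibonacci chain at any coupling, and for the Hofstadter model with flux of bounded type. At every Fermi energy the conductivity is proved to equal, up to constant factors, an explicit integral of the density of states. At almost every filling it is, up to logarithms, the inverse of the number of states per site within $\hbar/\tau$ of the Fermi level. It therefore has a low-frequency peak, even when wave packets spread subdiffusively. For the half-filled Hofstadter model this proves a scaling relation found numerically by Takahashi, Hatsugai and Kohmoto.

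---

Quasiperiodic potentials can produce critical eigenstates [1], and wave packets then spread as $t^\beta$ with $\beta<1$. Mayou [2] showed that such a law, combined with a relaxation time $\tau$, leads to

$$\bar\sigma(\omega)\propto\Big(\frac{\tau}{1-i\omega\tau}\Big)^{2\beta-1},\tag{1}$$

so that a dip replaces the Drude peak when $\beta<1/2$. A mathematical framework for the d.c. case is given in [3]. The spreading is now partly under rigorous control. It is subdiffusive for the strongly coupled Fibonacci chain [4,5], and Li and You have proved that $\beta=1/2$ for the critical Harper equation at almost every flux [6].

The bar in (1) denotes an average over Fermi energies in a range much wider than $\hbar\omega$, a limitation stressed in [2]. For a given Fermi energy the evidence is numerical or heuristic. Takahashi, Hatsugai and Kohmoto [7] found $\mathrm{Re}\,\sigma\sim\omega^{-0.55}$ at the centre of the golden-mean Hofstadter spectrum. Assuming constant matrix elements, they linked this exponent to the scaling of the spectrum. Sánchez and Wang [8] observed a related link in the Fibonacci chain. More recent work treats self-similar absorption [9], the quantum metric [10] and thermal effects [11]. We know of no proof of a scaling law at fixed Fermi energy for these models.

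This paper derives such a law from the Hamiltonian. Set $\hbar=e=1$, and let $N$ be the density of states per site, viewed as a measure. At Fermi energy $\mu$, put

$$N_r(\mu)=N\big((\mu-r,\mu+r)\big),\qquad n_r(\mu)=\min\big\{N((\mu-r,\mu)),\,N((\mu,\mu+r))\big\}.$$

Thus $n_r$ counts the electrons or the holes within $r$ of the Fermi level, whichever are fewer. We prove that the ground-state conductivity with relaxation rate $s=1/\tau\le1$ satisfies

$$\sigma(\mu,s)\asymp s\int_s^\infty\frac{n_r(\mu)}{N_{2r}(\mu)^2}\,\frac{dr}{r^2}\qquad\text{for every real }\mu .\tag{2}$$

The integrand is zero where $n_r=0$. The sign $\asymp$ means that the ratio of the two sides lies between positive constants. These constants, like $c$, $C$ and $\kappa$ below, depend only on the potential and may change from line to line.

The upper bound comes from a sum rule restricted to an energy window. The lower bound is harder, because contributions from different parts of the chain could cancel. We exclude this by proving that the imaginary-time current response between any two bonds is nonnegative.

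We begin with definitions. Consider spinless electrons with

$$(H\phi)(x)=-\phi(x+1)-\phi(x-1)+v(x)\phi(x),$$

where $v$ is a typical realization of a bounded ergodic potential. The measure $N$ has no atoms [12], and its support is the spectrum $\Sigma$.

Let $H_L$ be the restriction of $H$ to $\{1,\dots,L\}$, with real normalized eigenvectors $\psi_j$ and eigenvalues $E_j$. The index $h$ denotes levels $E_h\le\mu$, the index $p$ denotes levels $E_p>\mu$, and $\nu_{ph}=E_p-E_h$. With $X$ the position operator, the optical weight is the measure

$$W_L=\frac1L\sum_{p,h}\nu_{ph}X_{ph}^2\,\delta_{\nu_{ph}} .$$

If $V=i[H_L,X]$ and $\Pi_L$ is the Fermi projector, then

$$2\int\cos\nu t\,dW_L=L^{-1}\mathrm{Tr}\,\Pi_L\,i[V(t),X].$$

Uniformly in $L$, the commutator is a norm limit of finite-range operators. Since $N$ has no atoms, $\Pi_L$ can be approximated by polynomials in $H_L$ in trace norm per site, for large $L$. The ergodic theorem therefore gives a weak limit $W$ of $W_L$ for every $\mu$. This is the conductivity measure (compare [13]), with any Drude weight included as an atom at zero. Damping the response by $e^{-t/\tau}$, as in [2], gives

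$$\sigma(\mu,z)=\int\frac{2z}{z^2+\nu^2}\,dW(\nu),\qquad z=\frac1\tau-i\omega .\tag{3}$$

The assumption on the potential concerns the solutions of $Hu=Eu$, which need not be square summable. Write

$$[\phi,\psi]_b=\phi(b)\psi(b+1)-\phi(b+1)\psi(b)$$

for the Wronskian on the bond $b=(b,b+1)$. It does not depend on $b$ for two solutions at the same energy. For real solutions with $[u_1,u_2]=1$ and an interval $I$ of at least two sites, define

$$S(x,y)=u_1(x)u_2(y)-u_2(x)u_1(y),\qquad A_I(E)^2=\sum_{x<y\ \text{in}\ I}S(x,y)^2 .$$

By Lagrange's identity, $A_I$ is the area spanned by $u_1$ and $u_2$ in $\ell^2(I)$. Our condition is

$$A_J(E)\le C A_I(E)\qquad\text{whenever }E\in\Sigma\text{ and }|J|\le2|I|.\tag{C}$$

Put $R=2(1+\operatorname{diam}\Sigma)$, and recall that an irrational $\alpha$ has bounded type if its continued fraction coefficients are bounded. The results are as follows.

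*If (C) holds, then for every $\mu$ and $0<r\le R$,*

$$W\big([0,r/2)\big)\le C\,\frac{r\,n_r}{N_{2r}^2},\tag{4}$$

$$\int e^{-\nu/r}\,dW(\nu)\ge c\,\frac{r\,n_r}{N_{2r}^2},\tag{5}$$

*and (2) holds. For $\alpha$ of bounded type, (C) is satisfied by*

*(i) the Sturmian potentials $v(x)=\lambda 1_{[1-\alpha,1)}(\theta+x\alpha \bmod 1)$, for every $\lambda$;*

*(ii) the potentials $v(x)=f(\theta+x\alpha)$, where $f$ is a real trigonometric polynomial and the Lyapunov exponent vanishes on $\Sigma$.*

The Fibonacci chain belongs to (i). The critical Harper equation, $f(\theta)=2\cos2\pi\theta$, belongs to (ii) by [14]. In the Landau gauge its conductivity is $\sigma_{xx}$ for the two-dimensional Hofstadter model.

We first attach a length to each energy resolution, following the idea of [15]. Two elementary facts will be used throughout. If $\vartheta$ is the angle between real solutions $u,u'$ in $\ell^2(I)$, then

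$$|[u,u']|\,A_I=\|u\|_I\|u'\|_I\sin\vartheta .\tag{6}$$

Next, let $\phi$ be any sequence, and let $u$ be the solution that agrees with it on one bond of $I$. Variation of constants expresses $\phi-u$ through the kernel $S$ and the source $(H-E)\phi$. The Hilbert–Schmidt bound gives

$$\|\phi-u\|_I\le A_I\,\|(H-E)\phi\|_I .\tag{7}$$

Now let $E\in\Sigma$ and $I\subset J$. The form $\|u\|_J^2$ has two eigenvalues relative to $\|u\|_I^2$. Both are at least 1 and their product is $(A_J/A_I)^2$, so (C) bounds each of them. In particular, adjacent intervals of equal length carry comparable norms. Joining two such intervals multiplies the squared norm on either one by at least $1+c$. Iteration gives

$$c\Big(\frac{|J|}{|I|}\Big)^{\kappa}\le\frac{\|u\|_J^2}{\|u\|_I^2}\le C\Big(\frac{|J|}{|I|}\Big)^{1/\kappa},\tag{8}$$

and hence the same bounds for $A_J/A_I$.

Let $\ell(E,r)$ be the least $m\ge2$ with $A_{\{1,\dots,m\}}\ge1/r$. From now on $r$ is bounded by a fixed multiple of $R$. By (C) and (8), $A_I\asymp1/r$ for all intervals with $|I|\asymp\ell(E,r)$, and

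$$cM^{\kappa}\le\frac{\ell(E,r/M)}{\ell(E,r)}\le CM^{1/\kappa}\qquad(M\ge1).\tag{9}$$

This length controls the local spectral measures. Take a real solution $u$ and a bond $b$ in an interval $I$ of length $\ell(E,r)$. Define $\xi$ by $\langle\xi,\phi\rangle=[\phi,u]_b$, and let $\rho$ be its spectral measure for $H$. We claim that

$$\rho\big((E-r,E+r)\big)\asymp r^2\|u\|_I^2 .\tag{10}$$

To see this, consider

$$\Phi(r)=\int\frac{r^2\,d\rho(E')}{r^2+(E'-E)^2}=\sup_\phi\frac{[\phi,u]_b^2}{\|\phi\|^2+r^{-2}\|(H-E)\phi\|^2}.$$

Equations (6) and (7) give $\Phi(r)\le Cr^2\|u\|_I^2$.

For the reverse inequality, choose a solution $u'$ orthogonal to $u$ on $I$, with $\|u'\|_I=1$. Then $|[u',u]|\asymp r\|u\|_I$. We cut $u'$ off on the next interval $J$ to the right, of the same length. Let $u''$ be a solution normalized on $J$ and orthogonal there to $u'$, and put

$$g=[u'',u']\,u''1_J,\qquad \phi(y)=u'(y)-\sum_{x<y}S(x,y)g(x).$$

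Then $(H-E)\phi=g$. Writing $S$ in the basis $u'',u'$ shows that $\phi$ vanishes beyond $J$. By (6) and (7), $\|g\|=\|u'\|_J/A_J$ and $\|\phi\|_J\le2\|u'\|_J$. The same operation on the left produces a trial vector whose denominator is at most $C$, by (8). Thus $\Phi(r)\asymp r^2\|u\|_I^2$.

With (8) and (9), this gives $\Phi(Mr)\le CM^{2-\kappa}\Phi(r)$. The inequality extends to all $M\ge1$, because $\Phi\le\|\xi\|^2\le C\Phi(R)$. Splitting $|E'-E|\ge r$ into dyadic shells now yields

$$\Phi(r/M)\le\rho\big((E-r,E+r)\big)+CM^{-\kappa}\Phi(r/M).$$

Fix $M$ large and use $\Phi(r/M)\ge\Phi(r)/M^2$. This proves the lower bound in (10). The upper bound follows from $\rho((E-r,E+r))\le2\Phi(r)$.

The choice $u=S(x,\cdot)$ gives $\xi=\delta_x$, with spectral measure $\rho_x$. Summing (10) over $x\in I$ gives $\sum_{x\in I}\rho_x((E-r,E+r))\asymp r^2A_I^2\asymp1$. Therefore

$$N_r(E)\asymp 1/\ell(E,r)\qquad(E\in\Sigma).\tag{11}$$

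For a subinterval $I'\subset I$, applying (8) to the solutions $S(\cdot,y)$ gives

$$\sum_{x\in I'}\rho_x\big((E-r,E+r)\big)\le C\,(|I'|/|I|)^{\kappa}.\tag{12}$$

At fixed $r$, (10) and (12) also hold for $H_L$, outside a neighbourhood of the ends whose size does not depend on $L$. To check this, bracket the indicator of the window by continuous functions supported in comparable windows, and approximate them by polynomials.

We can now prove the upper bound (4). Suppose first that $n_r>0$. Choose $E\in\Sigma$ with $|E-\mu|<r$, so that $\ell=\ell(E,r)\asymp1/N_{2r}(\mu)$ by (9) and (11). Divide the box into intervals $I_j$ with lengths between $\ell$ and $2\ell$, and put $G=(H_L-E-ir)^{-1}$.

Let $\phi=Gg$, with $g$ supported to the left of $I_j$, and let $b$ be the last bond of $I_j$. Summation by parts, followed by (6) and (7), gives

$$r\sum_{x>b}|\phi(x)|^2=\big|[\mathrm{Re}\,\phi,\mathrm{Im}\,\phi]_b\big|\le Cr\,\|\phi\|_{I_j}^2 .$$

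The tail of $|\phi|^2$ thus loses a fixed fraction in each interval. The same holds towards the left, so $\|1_{I_j}G1_{I_k}\|\le Cr^{-1}e^{-c|j-k|}$.

Write $\partial=[X,\cdot\,]$. The Schur test shows that the unitary operator $U=1+2irG$ obeys $\|\partial U\|\le C\ell$ and $\|\partial^2U\|\le C\ell^2$. Hence $\|\partial^2U^k\|\le Ck^2\ell^2$ for every integer $k$.

Fix a smooth odd function $\chi$ supported in $[-1,1]$, nonnegative on $[0,1]$, with $\chi(y)=y$ for $|y|\le1/2$. Put $F(y)=r\chi((y-\mu)/r)$. Then $F(H_L)/r$ is a smooth function of $U$, and its derivatives are bounded uniformly in $\mu$, $E$ and $r$. Its Fourier series gives

$$\|\partial^2F(H_L)\|\le Cr\ell^2 .$$

For the projector $\Pi$ onto the levels in $(\mu-r,\mu]$, the sum rule reads

$$\mathrm{Tr}\,\Pi\,[X,[F(H_L),X]]=2\sum_{h\in\Pi}\sum_{j\notin\Pi}\big(F(E_j)-F(E_h)\big)X_{jh}^2 .$$

Every term is nonnegative, since $F(E_h)\le0\le F(E_j)$. Each transition with $\nu_{ph}<r/2$ appears with coefficient $2\nu_{ph}$. Therefore

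$$W_L([0,r/2))\le Cr\ell^2\,\mathrm{Tr}\,\Pi/L .$$

The projector onto $(\mu,\mu+r)$ gives the same bound, with all signs in the sum rule reversed. Taking the smaller trace and letting $L\to\infty$ proves (4).

If $n_r=0$, one of the two traces is $o(L)$. It then suffices that $\|\partial^2F(H_L)\|$ be bounded independently of $L$, which follows from $\partial G=-G(\partial H_L)G$ with $E=\mu$.

The lower bound rests on a positivity property that holds for every potential. Let $\Theta^b$ be the projector onto the sites $x>b$. *For all bonds $b,b'$ and all $t\ge0$,*

$$\sum_{p,h}\nu_{ph}\,e^{-t\nu_{ph}}\,\Theta^b_{ph}\Theta^{b'}_{ph}\ge0 .\tag{13}$$

To prove it, label the many-electron configurations by $\mathbf x=(x_1<\dots<x_k)$. The many-electron Hamiltonian $\hat H$ has off-diagonal entries $-1$ between configurations related by one hop. By the Perron–Frobenius theorem, the ground state $\Psi(\mathbf x)=\det[\psi_h(x_i)]$ can be taken strictly positive. If $E_0$ is its energy, then

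$$\mathcal L=-\Psi^{-1}(\hat H-E_0)\Psi$$

generates a Markov process in which the hop $\mathbf x\to\mathbf y$ has rate $\Psi(\mathbf y)/\Psi(\mathbf x)$.

Let $f_b(\mathbf x)$ count the electrons to the right of $b$, and put $g=e^{t\mathcal L}f_{b'}$. The left side of (13) equals

$$\big\langle f_b\Psi,(\hat H-E_0)g\Psi\big\rangle=\sum_{\{\mathbf x,\mathbf y\}}\Psi(\mathbf x)\Psi(\mathbf y)\big(f_b(\mathbf y)-f_b(\mathbf x)\big)\big(g(\mathbf y)-g(\mathbf x)\big),$$

where the sum runs over pairs related by one hop. The functions $f_b$ increase in the coordinatewise order. It is therefore enough to show that $e^{t\mathcal L}$ preserves increasing functions.

Suppose that electrons $i\ne j$ can both hop to the right. Denote the sites involved by $a<a+1<a'<a'+1$, and omit the other electrons from the notation. The three-term Plücker relation for minors gives

$$\Psi(a,a')\Psi(a+1,a'+1)-\Psi(a+1,a')\Psi(a,a'+1)=\Psi(a,a+1)\Psi(a',a'+1)\ge0 .$$

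So the rate at which $i$ hops to the right cannot decrease when $j$ moves to the right. This is also true if $i$ was blocked, because its rate was then zero.

If $\mathbf x\le\mathbf y$, we can pass from $\mathbf x$ to $\mathbf y$ by always advancing the rightmost electron that has not yet arrived. Hence, whenever $x_i=y_i$, electron $i$ hops to the right at least as fast in $\mathbf y$ as in $\mathbf x$. By reflection, it hops to the left at least as fast in $\mathbf x$ as in $\mathbf y$.

Now use the standard coupling of attractive particle systems [16]. Coinciding electrons of the same index hop together at the smaller of their two rates, and all remaining hops occur separately. This coupling preserves $\mathbf x\le\mathbf y$, which proves (13).

We turn to (5), and may assume $n_r>0$. Then some $E_1\in\Sigma$ lies within $r$ of $\mu$. By (9) and (11), there is a fixed $\eta\in(0,1/2)$ with $N_{2\eta r}(E_1)<N_r(E_1)$. Either $E_1$ or another point within $r$ of it is therefore a spectral point $E$ with

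$$\eta r\le|E-\mu|\le2r,\qquad \ell=\ell(E,r)\asymp1/N_{2r}(\mu).$$

Assume $E>\mu$. In the opposite case, exchange electrons and holes below.

Divide the box, apart from its ends, into intervals $I$ of $m=\max(2,\lfloor\delta\ell\rfloor)$ sites. The small constant $\delta$ will be fixed shortly. Up to a constant, $X=\sum_b\Theta^b$, and $\nu_{ph}\Theta^b_{ph}=-[\psi_p,\psi_h]_b$. By (13) we may discard every pair of bonds that does not lie within a single interval. This gives

$$L\int e^{-\nu/r}dW_L\ \ge\ \sum_I\sum_{p,h}\frac{e^{-\nu_{ph}/r}}{\nu_{ph}}\Big(\sum_{b\subset I}[\psi_p,\psi_h]_b\Big)^2.\tag{14}$$

Keep only the levels with $|E_p-E|<\eta r$ and $\mu-r<E_h\le\mu$. For these, $\nu_{ph}\le4r$ and $|E_h-E|\le3r$.

Fix $h$, $I$ and a bond $b_0$ of $I$. Let $u$ be the solution at energy $E$ that agrees with $\psi_h$ on $b_0$. If $m=2$, then $u=\psi_h$ on $I$. Otherwise $A_I\le C\delta^\kappa/r$, and (7) gives $\|u\|_I\ge\|\psi_h\|_I/2$ for small $\delta$. Apply (10) at resolution $\eta r$, on an interval containing $I$. This yields

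$$\sum_p[\psi_p,\psi_h]_{b_0}^2\ge c\,r^2\|\psi_h\|_I^2,$$

with $c$ independent of $\delta$.

When $m=2$ there is no other bond in $I$. When $m>2$, we use $[\psi_p,\psi_h]_b-[\psi_p,\psi_h]_{b-1}=\nu_{ph}\psi_p(b)\psi_h(b)$. Together with (12), it gives for each bond $b$ of $I$

$$\sum_p\big([\psi_p,\psi_h]_b-[\psi_p,\psi_h]_{b_0}\big)^2\le16r^2\|\psi_h\|_I^2\sum_p\|\psi_p\|_I^2\le C\delta^\kappa r^2\|\psi_h\|_I^2 .$$

Fix $\delta$ small. The triangle inequality then gives

$$\sum_p\Big(\sum_{b\subset I}[\psi_p,\psi_h]_b\Big)^2\ge c\,\ell^2r^2\|\psi_h\|_I^2 .$$

Finally, $\sum_{h,I}\|\psi_h\|_I^2=L\,N((\mu-r,\mu))+o(L)$. Substitution in (14) proves (5).

The formula with relaxation follows from the elementary comparisons

$$\frac{s}{s^2+\nu^2}\ \asymp\ s\int_s^\infty 1_{\{\nu<r/2\}}\frac{dr}{r^3}\ \asymp\ s\int_s^\infty e^{-\nu/r}\frac{dr}{r^3}.$$

Insert the first in (3) and use (4) for an upper bound. Insert the second and use (5) for a lower bound. The range $r>R$ affects only the constants, because $W$ is supported in $[0,R/2)$ and $n_r/N_{2r}^2$ is constant for $r\ge R/2$. (If $\mu$ is outside the convex hull of $\Sigma$, both sides of (2) vanish.) This proves (2).

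It remains to verify (C). For intervals of bounded length it is immediate, since $v$ is bounded and $A_I\ge1$.

In case (i) we use three known facts [17–19].

- At each large level $k$, the potential is a concatenation of the standard words $P=P_{k+1}$ and $Q=P_k$, where $P_{k+1}=P_k^{a_{k+1}}P_{k-1}$ and the $a_k$ are the continued fraction coefficients. The blocks $Q$ are isolated and recur after boundedly many blocks. Every block boundary is followed by the word $P$, because $QP$ begins with $P$.
- Denote the transfer matrices by the same letters. The traces of $P$, $Q$ and $PQ$ are bounded uniformly in $k$ and in $E\in\Sigma$.
- Every word of length $m$ in the potential occurs in each interval of length $Cm$.

The argument is close to the proof of power-law bounds in [20]. Let $I\subset J$ with $|J|\le M|I|$. Choose $k$ so that $|P|\asymp|I|$ and $I$ contains a group $PQP$, together with the next $|P|$ sites. At the four boundaries of this group, the two-site data of a solution are $P^{-1}\zeta$, $\zeta$, $Q\zeta$ and $PQ\zeta$, for some vector $\zeta$.

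By the Cayley–Hamilton theorem, any product of $P^{\pm1}$ and $Q^{\pm1}$ is a linear combination of $P^{-1}$, $1$, $Q$ and $PQ$. The coefficients are polynomials in the three traces. So the data at every boundary in or next to $J$ are bounded combinations of these four vectors.

The norm of $u$ on the $|P|$ sites after a boundary is one fixed norm of its data, and these windows cover $J$. Hence $\|u\|_J\le C_M\|u\|_I$, and $A_J\le C_M^2A_I$. The third fact removes the restriction $I\subset J$, which proves (C).

In case (ii), put $a(m)=\max_\theta A_{\{1,\dots,m\}}$. The function $A_{\{1,\dots,m\}}^2$ is a trigonometric polynomial in $\theta$ of degree $O(m)$. By Bernstein's inequality, it exceeds half its maximum on an arc of length $c/m$. Since $\alpha$ has bounded type, any $Cm$ consecutive points of the orbit meet this arc. Thus $A_I\ge a(m)/2$ for $|I|\ge Cm$, and (C) reduces to

$$a(2m)\le C\,a(m).\tag{15}$$

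We show that a large increment of $\ln a$ would force exponential growth, in the spirit of the avalanche principle [21]. Let $q\ge2$ be a continued fraction denominator of $\alpha$. For $m\ge3$, put

$$g_m=\ln a(mq)-\ln a((m-1)q).$$

Let $I_j=\{(j-1)q+1,\dots,jq\}$, and let $S_{jk}(\theta)$ be the $\ell^2$ norm of $S$ on $I_j\times I_k$. We have

$$A_{\{1,\dots,mq\}}^2\le2a((m-1)q)^2+S_{1m}^2 .$$

So if $g_m\ge\ln2$, the polynomial $T=S_{1m}^2$ has maximum at least $a(mq)^2/2$. Its degree is at most $d=Cmq$. It exceeds half its maximum on an arc $\Gamma$ of length $c/d$ around a maximum point $\theta_0$.

The distance from $q\alpha$ to the integers is at most $1/q$, so the arc $\Gamma+q\alpha$ lies within $Cm/d$ of $\theta_0$. Interpolate $T$ at $k$ equally spaced points of that arc. Bernstein's inequality bounds the remainder, and we obtain

$$\max T\le k(Cmk)^k\max_{\Gamma+q\alpha}T+\frac{(Cm)^k}{k!}\max T .$$

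Taking $k$ to be a large multiple of $m$ gives $\max_{\Gamma+q\alpha}T\ge e^{-Cm^2}\max T$. Since $S_{2,m+1}(\theta)=S_{1m}(\theta+q\alpha)$, there is a phase at which

$$S_{1m}S_{2,m+1}\ge e^{-Cm^2}a(mq)^2 .$$

On the other hand, $S$ obeys the Plücker relation

$$S(x_1,x_3)S(x_2,x_4)=S(x_1,x_2)S(x_3,x_4)+S(x_1,x_4)S(x_2,x_3).$$

Its $\ell^2$ norm over $I_1\times I_2\times I_m\times I_{m+1}$ gives

$$S_{1m}S_{2,m+1}\le a(2q)^2+a((m+1)q)\,a((m-1)q).$$

Combining the two inequalities, $e^{-Cm^2}\le e^{-2g_m}+e^{g_{m+1}-g_m}$. Hence there is a constant $C_1$ such that

$$g_m\ge C_1m^2\quad\Longrightarrow\quad g_{m+1}\ge g_m-C_1m^2 .\tag{16}$$

Suppose that $B=g_{m_0}$ exceeds both $m_0^8$ and a large constant $B_0$. Iterating (16) gives $g_m\ge B-C_1B^{1/2}$ for $m_0\le m\le B^{1/6}$. Bounded type provides a denominator $q'$ with $cB^{1/6}\le q'/q\le B^{1/6}/3$. The interval $[2q',3q']$ contains at least $q'/q-2$ of these steps. Therefore $B'=\ln a(3q')-\ln a(2q')$ satisfies

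$$B'\ge2B,\qquad B'/q'\ge(1-CB^{-1/6})\,B/q .$$

We can repeat the argument from $q'$, with $m_0=3$. The successive relative losses are summable, so $a$ grows exponentially along a subsequence.

This is impossible. The Lyapunov exponent bounds the growth rate of the transfer matrices uniformly in $\theta$ [22], and it is zero. Thus $g_m\le\max(B_0,m^8)$ for all $q$ and $m\ge3$, uniformly in $E\in\Sigma$. Any interval $[m,2m]$ with $m$ large is covered by boundedly many steps of a denominator $q$ with $cm\le q\le m/3$. This proves (15) and completes the proof.

We now draw the consequences, beginning with $\mu\in\Sigma$. Equations (9) and (11) give $N_s\le Cs^\kappa$ and $N_{2s}\le CN_s$. With $\epsilon=n_s/N_s$, (2) and (4) then imply

$$\frac{c\,\epsilon}{N_s}\le\sigma(\mu,s)\le\frac C{N_s},\qquad W([0,s])\le\frac{Cs}{N_s}.$$

The last inequality bounds the contribution of $\nu>Ks$ to (5), taken at $r=s$, by $CKe^{-K}s/N_s$. Hence $W([0,Ks])\ge c\,\epsilon s/N_s$ for $K=C\ln(2/\epsilon)$.

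For typical fillings $\epsilon$ is not small. Divide the energy axis into cells $J$ of length $r$, and let $3J$ be the union of $J$ with its two neighbours. The points of $J$ where $n_r\le\epsilon N_r$ have $N$-measure at most $2\epsilon N(3J)$, so all such points together have measure at most $6\epsilon$. Apply the Borel–Cantelli lemma with $r=2^{-k}$ and $\epsilon=k^{-2}$. It follows that *for almost every filling and all sufficiently small $s$,*

$$\frac1{N_s(\mu)\,|\ln s|^3}\ \le\ \sigma(\mu,s),\ \ \frac{W([0,s])}{s}\ \le\ \frac C{N_s(\mu)} .\tag{17}$$

The bounds apply to both middle quantities. In particular, the d.c. conductivity diverges at least as a power of $\tau$.

The same estimates describe the frequency dependence. By (3), $\mathrm{Re}\,\sigma(\mu,1/\tau-i\omega)\asymp\sigma(\mu,1/\tau)$ for $|\omega|\tau\le1$. For any $\omega>0$, the Poisson formula gives

$$\frac2\pi\int_0^\infty\frac{\omega}{\omega^2+\omega'^2}\,\mathrm{Re}\,\sigma\Big(\mu,\frac1\tau-i\omega'\Big)\,d\omega'=\sigma\Big(\mu,\omega+\frac1\tau\Big).$$

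Under (17), and for small $\omega$, this smoothed conductivity is at most $C(1+\omega\tau)^{-\kappa}(\ln\tau)^3$ times the d.c. value. The response is therefore peaked at low frequency, whatever the value of $\beta$. By contrast, if $\mu$ lies in a gap or at its edge, then $n_r=0$ for small $r$, and (2) gives $\sigma\asymp1/\tau$, with constants depending on $\mu$.

For the Fibonacci chain with any $\lambda>0$, there is a $d_\lambda\in(0,1)$ such that $N_s=s^{d_\lambda+o(1)}$ at almost every filling [5]. Thus (17) becomes

$$\sigma_{\rm dc}=\tau^{\,d_\lambda+o(1)},\qquad W([0,\omega])=\omega^{1-d_\lambda+o(1)} .\tag{18}$$

The second formula concerns the perfect chain. It has no Drude weight, yet it absorbs at arbitrarily low frequency, as [2] anticipated for the average. The first formula shows that scattering lowers the conductivity even at strong coupling, where (1) read at a fixed Fermi level would predict the opposite.

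For the half-filled Hofstadter model, $N$ is symmetric about $\mu=0$. This point belongs to $\Sigma$, because $1/2$ is not a gap label [12]. Hence $\epsilon=1/2$ at every scale, and no logarithms appear:

$$\sigma_{xx}(0,s)\ \asymp\ \frac{W([0,s])}{s}\ \asymp\ \frac1{N_s(0)} .\tag{19}$$

The middle expression is, up to a constant, the conductivity averaged over a frequency window centred at zero, which is the quantity studied in [7]. Equation (19) proves the relation proposed there between its exponent and that of the spectrum. The numerical law $N_s(0)\sim s^{1/1.8285}$ of [7] then gives the observed value $0.55$.

The contrast with the average is rigorous for this model. At bounded-type flux the mean square displacement is $O(t\ln t)$ [6, Theorem 1.2]. The integral of $\sigma(\mu,s)$ over $\mu$ is $s^2/2$ times its Laplace transform, and is therefore $O(\ln\tau)$. At half filling, and at almost every filling, the conductivity itself grows at least as $\tau^\kappa$.

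Temperature and separable higher dimensions need no new estimate, because the response is linear in the occupation numbers. For $H\otimes1+1\otimes H_\perp$ at any temperature, the conductivity along the chain is

$$\int\sigma(\mu-E,s)\,\varrho(dE),$$

where $\varrho$ is the density of states of $H_\perp$ convolved with minus the derivative of the Fermi function. Equation (2) can be inserted with unchanged constants. This covers the square and cubic Fibonacci lattices at every Fermi energy. The average used in [2] corresponds to a broad kernel $\varrho$.

These results have limits. They do not determine the prefactor in (2), and for $\omega\tau\gg1$ they concern frequency-smoothed absorption. Scattering enters through the relaxation time in (3), so localization by static disorder is not described. Nor do they apply directly to the icosahedral alloys discussed in [2]. For the chains treated here, they show that a conductivity vanishing as $\tau\to\infty$ requires either an exceptional filling, such as a gap, or a spread of Fermi energies.

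In summary, the conductivity of these critical systems is determined, up to constants and at every Fermi energy, by the numbers of states on the two sides of the Fermi level. At typical fillings its exponent is the local dimension of the density of states. The exponent $2\beta-1$ belongs to the average over Fermi energies.

---

[1] M. Kohmoto, L. P. Kadanoff and C. Tang, Phys. Rev. Lett. **50**, 1870 (1983).

[2] D. Mayou, *Anomalous quantum diffusion and conductivity of quasicrystals*, cond-mat/9912113.

[3] H. Schulz-Baldes and J. Bellissard, Rev. Math. Phys. **10**, 1 (1998).

[4] D. Damanik and S. Tcheremchantsev, J. Amer. Math. Soc. **20**, 799 (2007).

[5] D. Damanik, A. Gorodetski and W. Yessen, Invent. Math. **206**, 629 (2016).

[6] J. Li and J. You, *The diffusion exponent of the critical almost Mathieu operator*, arXiv:2612.27780.

[7] M. Takahashi, Y. Hatsugai and M. Kohmoto, *Conductivity of 2D lattice electrons in an incommensurate magnetic field*, cond-mat/9504102.

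[8] V. Sánchez and C. Wang, Phys. Rev. B **70**, 144207 (2004).

[9] H. Iijima, Y. Murakami and A. Koga, arXiv:2210.02158.

[10] *Hierarchical structures of quantum geometric spectrum in quasicrystals: a renormalization-group study*, arXiv:2507.04213.

[11] R. Liquito, M. Gonçalves, B. Amorim and E. V. Castro, arXiv:2605.21423.

[12] F. Delyon and B. Souillard, Commun. Math. Phys. **89**, 415 (1983); **94**, 289 (1984).

[13] A. Klein and P. Müller, *The conductivity measure for the Anderson model*, arXiv:0709.3498.

[14] J. Bourgain and S. Jitomirskaya, J. Stat. Phys. **108**, 1203 (2002).

[15] S. Jitomirskaya and Y. Last, Acta Math. **183**, 171 (1999); R. Killip, A. Kiselev and Y. Last, Amer. J. Math. **125**, 1165 (2003).

[16] T. M. Liggett, *Interacting Particle Systems* (Springer, 1985).

[17] J. Bellissard, B. Iochum, E. Scoppola and D. Testard, Commun. Math. Phys. **125**, 527 (1989).

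[18] D. Damanik, R. Killip and D. Lenz, Commun. Math. Phys. **212**, 191 (2000).

[19] F. Durand, Ergodic Theory Dynam. Systems **20**, 1061 (2000).

[20] B. Iochum and D. Testard, J. Stat. Phys. **65**, 715 (1991).

[21] M. Goldstein and W. Schlag, Ann. of Math. **154**, 155 (2001).

[22] A. Furman, Ann. Inst. H. Poincaré Probab. Statist. **33**, 797 (1997).
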